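\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\cA{{\cal A}}
\def\cG{{\cal G}}
\def\cI{{\cal I}}
\def\cS{{\cal S}}
\def\cW{{\cal W}}
\def\Aut{{\rm Aut}}
\def\C{{\mathbb C}}
\def\d{{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Umbral graph invariants and the KP hierarchy:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chmutov, Kazarian and Lando proved that the generating function of an umbral graph invariant,
with its variables suitably rescaled, solves the Kadomtsev--Petviashvili hierarchy.
We give a short proof that uses only the definition of an umbral invariant.
The mean values of the invariant over labelled graphs form a series $M$ with
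$M(x+y)=M(x)M(y)$. Hence $M$ is the exponential of a linear form, that is, a rescaled
generating function of the one-part Schur polynomials.
No structure theory of the Hopf algebra of graphs is needed.
\end{abstract}

\section{Introduction}

{\it\bfseries The Kadomtsev--Petviashvili {\rm(}KP{\rm)} hierarchy} is a family of partial
differential equations on a series $F(p_1,p_2,\dots)$, the simplest of which reads
\begin{equation}\label{eKP}
\frac{\d^2F}{\d p_2^2}=\frac{\d^2F}{\d p_1\d p_3}
-\frac12\Bigl(\frac{\d^2F}{\d p_1^2}\Bigr)^2-\frac1{12}\frac{\d^4F}{\d p_1^4}.
\end{equation}
Many of its solutions count embedded graphs, see~\cite{KL15}. Chmutov, Kazarian and
Lando~\cite{CKL} discovered that one also gets a solution by summing any
\emph{umbral} invariant (subject to a nonvanishing condition) over connected abstract graphs.
They single out two examples.

\bigskip
{\it\bfseries The weighted chromatic polynomial} of~\cite{CDL94} is equivalent to Stanley's
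symmetric chromatic polynomial~\cite{St95}. We take as its definition the expansion due to
Noble and Welsh~\cite{NW99},
\begin{equation}\label{eW}
W_G(q_1,q_2,\dots)=\sum_{E\subseteq E(G)}\ \prod_C(-1)^{|E(C)|-|V(C)|+1}\,q_{|V(C)|},
\end{equation}
in which $C$ runs over the connected components of the graph $(V(G),E)$.

\bigskip
{\it\bfseries The Abel polynomial} of~\cite{CKL} counts rooted spanning forests by the sizes of
their trees:
\begin{equation}\label{eA}
A_G(q_1,q_2,\dots)=\sum_{\substack{E\subseteq E(G)\\ E\text{ acyclic}}}\ \prod_C|V(C)|\,q_{|V(C)|}.
\end{equation}

\bigskip
{\it\bfseries Earlier work and the present proof.}
The argument of~\cite{CKL} first describes the value of an umbral invariant on each individual
graph. It uses the projection of the Hopf algebra of graphs onto its primitive elements,
Schmitt's inversion of this projection, and a universal invariant with one parameter
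for each connected graph. The resulting sum over set partitions is then summed over graphs
and identified with a Schur polynomial.

We average over graphs first, and all of these steps become unnecessary. In a uniformly random graph,
the subgraphs induced on two disjoint vertex sets are independent and uniformly random.
The defining identity of an umbral invariant therefore averages to the functional equation of
the exponential. The details take half a page, in Sec.~\ref{sMain}.

The ingredients are classical. Series with denominators $n!\,2^{\binom n2}$ go back to Read's
enumeration of coloured graphs~\cite{R60} and were developed by Stanley~\cite{St73}. Their formula
for the sum of the chromatic polynomials of all labelled graphs is a one-variable
prototype of Eq.~\eqref{eexp} below. The passage from a sequence of binomial type to an
exponential is basic to the umbral calculus~\cite{RKO}; in Hopf algebra terms, the logarithm of a
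group-like element is primitive. From~\cite{CKL} we retain the use of labelled graphs,
Proposition~\ref{ptau}, and the way the constants are computed in the two examples. These are all
proved below.

The theorem is surveyed in~\cite[Sec.~2.4.3]{KL22}. Bychkov and Mikhailov~\cite{BM19} relate
polynomial graph invariants to linear hierarchies, and Krasilnikov~\cite{Kr19} extends the theorem to
framed graphs. The full texts of these two papers were not available to us, so the
comparison above refers to the arXiv version of~\cite{CKL}.

\section{Main results}\label{sR}

All graphs are finite and simple, and the empty graph does not count as connected.
For a graph invariant $I$ with values in $\C[q_1,q_2,\dots]$, put
$$
\cI^\circ=\sum_{G}\frac{I_G}{|\Aut(G)|},\qquad
\cI=\sum_{G\text{ connected}}\frac{I_G}{|\Aut(G)|},
$$
the sums being over isomorphism classes. For $I=W$ and $I=A$ we write $\cW^\circ,\cW$ and
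$\cA^\circ,\cA$. The four theorems below are those of~\cite[Sec.~2]{CKL}.

\bigskip
{\it\bfseries The weighted chromatic polynomial.}
Define the integers $c_n=1,1,5,79,\dots$ by
\begin{equation}\label{ec}
c_n=(-1)^{n+1}\Bigl[1+\sum_{k=1}^{n-1}(-1)^k2^{k(n-k)}\binom{n-1}{k-1}c_k\Bigr],\qquad n\ge1.
\end{equation}

\begin{theorem}\label{tW}
The substitution $q_n=2^{\binom n2}(n-1)!\,p_n/c_n$ turns $\cW^\circ$ into a $\tau$-function and
$\cW$ into a solution of the KP hierarchy.
\end{theorem}

{\it\bfseries The Abel polynomial.}
Put $a_n=2^{\binom{n-1}2}n^{n-1}$.

\begin{theorem}\label{tA}
The substitution $q_n=2^{\binom n2}(n-1)!\,p_n/a_n$ turns $\cA^\circ$ and $\cA$ into the same
$\tau$-function and the same solution as in Theorem~{\rm\ref{tW}}.
\end{theorem}

{\it\bfseries The general case.}
Umbral invariants are defined in Sec.~\ref{sH}. To such an invariant $I$ we attach the numbers
$$
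i_n=n!\sum_{G\text{ connected}}\frac{[q_n]I_G}{|\Aut(G)|}=n!\,[q_n]\cI,\qquad n\ge1,
$$
where $[q_n]$ extracts the coefficient of the monomial $q_n$.

\begin{theorem}\label{tm}
If $I$ is an umbral graph invariant and no $i_n$ vanishes, then the substitution
\begin{equation}\label{esub}
q_n=\frac{2^{\binom n2}(n-1)!}{i_n}\,p_n
\end{equation}
turns $\cI^\circ$ into a $\tau$-function and $\cI$ into a solution of the KP hierarchy.
\end{theorem}

The $\tau$-function does not depend on $I$. In terms of the one-part Schur polynomials~$s_n$,
recalled in Sec.~\ref{sKP}, it is
$$
\cS(p_1,p_2,\dots)=\sum_{n\ge0}2^{\binom n2}s_n(p_1,p_2,\dots).
$$

\begin{theorem}\label{tS}
For every umbral graph invariant $I$,
\begin{equation}\label{einv}
\cI^\circ(q_1,q_2,\dots)=\cS(p_1,p_2,\dots),\qquad\text{where}\quad
p_n=\frac{i_n}{2^{\binom n2}(n-1)!}\,q_n.
\end{equation}
In particular, if no $i_n$ vanishes, then~\eqref{esub} turns $\cI^\circ$ into $\cS$.
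\end{theorem}

The condition $i_n\ne0$ is implicit in~\cite{CKL}, since~\eqref{esub} is meaningless without it.
Identity~\eqref{einv} holds with no such condition.

\section{Umbral graph invariants}\label{sH}

Let $G(U)$ denote the subgraph of $G$ induced on $U\subseteq V(G)$.
The Hopf algebra of graphs $\cG$ is graded by the number of vertices. Its product is disjoint union,
and its coproduct sends $G$ to $\sum G(V_1)\otimes G(V_2)$, summed over ordered decompositions
$V(G)=V_1\sqcup V_2$ with empty parts allowed. The Hopf algebra $\C[q_1,q_2,\dots]$ is graded by giving
$q_n$ weight~$n$, and its coproduct sends $P(q)$ to $P(x+y)$. Here $q,x,y$ stand for infinite
sequences of variables.

\begin{definition}[\cite{CKL}]
An \emph{umbral graph invariant} is a graded Hopf algebra homomorphism
$I:\cG\to\C[q_1,q_2,\dots]$. Written out, this means that $I_G$ is homogeneous of weight $|V(G)|$,
that $I_\emptyset=1$ and $I_{G\sqcup H}=I_GI_H$, and that $I$ has the \emph{binomial property}
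\begin{equation}\label{ebin}
I_G(x+y)=\sum_{V(G)=V_1\sqcup V_2}I_{G(V_1)}(x)\,I_{G(V_2)}(y).
\end{equation}
\end{definition}

Multiplicativity is used only to pass to connected graphs, in the standard way.
If $G$ consists of $r_C$ copies of each connected graph $C$, then
$|\Aut(G)|=\prod_Cr_C!\,|\Aut(C)|^{r_C}$ and $I_G=\prod_CI_C^{r_C}$. Summing over all
choices of the $r_C$ gives
\begin{equation}\label{econn}
\cI^\circ=\exp\cI,\qquad\text{and hence}\qquad i_n=n!\,[q_n]\cI^\circ,
\end{equation}
the second equality because $\cI$ has no constant term.

\begin{example}\label{xf}
Given any complex-valued invariant $f$ of connected graphs, set
$$
I_G=\sum_{E\subseteq E(G)}\ \prod_Cf(C)\,q_{|V(C)|},
$$
with $C$ running over the components of $(V(G),E)$. This invariant is homogeneous and
multiplicative. Put $q=x+y$ and expand the products. A term of the expansion is a spanning subgraph
of $G$ with each component marked $x$ or $y$. This is the same as a decomposition
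$V(G)=V_1\sqcup V_2$ together with spanning subgraphs of $G(V_1)$ and $G(V_2)$.
So~\eqref{ebin} holds, and $I$ is umbral.

By~\eqref{eW} and~\eqref{eA}, both $W$ and $A$ have this form; for $A$, take $f(C)=|V(C)|$ on trees and
$f(C)=0$ otherwise.
\end{example}

\section{Background on the KP hierarchy}\label{sKP}

Let $s_\mu(p_1,p_2,\dots)$ be the Schur polynomial of a partition $\mu$. We need only the one-part
polynomials $s_n$. With $p_n$ given weight $n$, they are the homogeneous components of
\begin{equation}\label{es}
\exp\sum_{n\ge1}\frac{p_n}n=\sum_{n\ge0}s_n.
\end{equation}

As in~\cite{CKL}, we use Sato's definition of $\tau$-functions~\cite{S83}, see also~\cite{KL15}.
Take Laurent series $\beta_j(z)=z^{-j}+(\text{higher powers of }z)$, $j=1,2,\dots$, and expand
$$
\beta_1\wedge\beta_2\wedge\beta_3\wedge\dots
=\sum_\mu\xi_\mu\;z^{\mu_1-1}\wedge z^{\mu_2-2}\wedge z^{\mu_3-3}\wedge\dots.
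$$
The series $\sum_\mu\xi_\mu s_\mu$ obtained in this way are the \emph{$\tau$-functions} of the KP hierarchy
with constant term~$1$. Their logarithms are the \emph{solutions} with constant term~$0$.

\begin{proposition}\label{ptau}
For any constants $\gamma_n$ with $\gamma_0=1$, the series $\sum_{n\ge0}\gamma_ns_n$ is a $\tau$-function.
\end{proposition}

\begin{proof}
Choose $\beta_1=\sum_{n\ge0}\gamma_nz^{n-1}$ and $\beta_j=z^{-j}$ for $j\ge2$. The wedge product is
$\sum_{n\ge0}\gamma_n\,z^{n-1}\wedge z^{-2}\wedge z^{-3}\wedge\dots$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorems~\ref{tm} and~\ref{tS}}\label{sMain}

Let $M_n(q)$ be the mean of $I_G(q)$ over the $2^{\binom n2}$ graphs on the vertex set
$\{1,\dots,n\}$. It is homogeneous of weight $n$, and $M_0=1$. A graph $G$ with $n$ vertices has
$n!/|\Aut(G)|$ labelled copies, so
\begin{equation}\label{eM}
\cI^\circ=\sum_{n\ge0}2^{\binom n2}\,\frac{M_n}{n!}.
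\end{equation}

Fix a decomposition $\{1,\dots,n\}=V_1\sqcup V_2$ with $|V_1|=k$. Every pair consisting of a graph on $V_1$ and
a graph on $V_2$ occurs as $(G(V_1),G(V_2))$ equally often, namely $2^{k(n-k)}$ times.
The mean of $I_{G(V_1)}(x)I_{G(V_2)}(y)$ is therefore $M_k(x)M_{n-k}(y)$, and
averaging~\eqref{ebin} gives
$$
M_n(x+y)=\sum_{k=0}^n\binom nkM_k(x)\,M_{n-k}(y).
$$
Equivalently, the series $M=\sum_{n\ge0}M_n/n!$ satisfies
$$
M(x+y)=M(x)\,M(y).
$$

Differentiating with respect to $y_n$ at $y=0$, we get $\d M/\d q_n=m_nM$ with the constant $m_n=[q_n]M$.
Since $M(0)=1$, it follows that $M=\exp\sum_n m_nq_n$. By~\eqref{econn} and~\eqref{eM},
$m_n=i_n/(2^{\binom n2}n!)$. Thus, with $p_n$ as in~\eqref{einv},
\begin{equation}\label{eexp}
\sum_{n\ge0}\frac{M_n}{n!}=\exp\sum_{n\ge1}\frac{i_n\,q_n}{2^{\binom n2}\,n!}
=\exp\sum_{n\ge1}\frac{p_n}n.
\end{equation}
Comparing the parts of weight $n$ with~\eqref{es}, we find $M_n/n!=s_n$. Now~\eqref{eM} reads
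$\cI^\circ=\cS$, which is Theorem~\ref{tS}.

By Proposition~\ref{ptau}, $\cS$ is a $\tau$-function, and by~\eqref{econn}, $\cI=\log\cS$.
This proves Theorem~\ref{tm}. \qed

\begin{remark}
The hypothesis $i_n\ne0$ cannot simply be dropped from Theorem~\ref{tm} by choosing another rescaling.
The umbral invariant $I_G=q_1^{|V(G)|}$ has $i_n=0$ for $n\ge2$, and
$\cI=q_1+q_1^2/2!+4q_1^3/3!+38q_1^4/4!+\dots$. After any substitution $q_1=\lambda p_1$ with $\lambda\ne0$,
the two sides of~\eqref{eKP} at the origin are $0$ and $-11\lambda^4/3$.
\end{remark}

\subsection{The constants for the weighted chromatic polynomial}

The invariant $W$ is umbral by Example~\ref{xf}, so Theorem~\ref{tW} follows once we show that
$i_n=c_n\ne0$.

Put $q_k=(-1)^{k-1}t^k$. Then~\eqref{eW} becomes $t^{|V(G)|}\sum_{E\subseteq E(G)}(-1)^{|E|}$, which
vanishes unless $G$ has no edges. Hence $M_n=t^n/2^{\binom n2}$, and~\eqref{eexp} takes the form
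$$
\sum_{n\ge0}\frac{t^n}{2^{\binom n2}\,n!}=\exp\sum_{k\ge1}\frac{(-1)^{k-1}i_k\,t^k}{2^{\binom k2}\,k!}.
$$
Differentiate with respect to $t$, take the coefficient of $t^{n-1}$, and multiply by $2^{\binom n2}(n-1)!$.
The result is
$$
1=\sum_{k=1}^n(-1)^{k-1}2^{k(n-k)}\binom{n-1}{k-1}i_k.
$$
Solved for $i_n$, this is the recursion~\eqref{ec}, so $i_n=c_n$. Every term of the sum
in~\eqref{ec} is even, so $c_n$ is odd and in particular nonzero. \qed

\subsection{The constants for the Abel polynomial}

The invariant $A$ is also umbral by Example~\ref{xf}. By~\eqref{econn} and~\eqref{eM}, its constant $i_n$ is the sum of
$[q_n]A_G$ over all graphs $G$ on $\{1,\dots,n\}$. So it counts the pairs formed by such a graph and
a rooted spanning tree in it. Cayley's formula gives $n^{n-1}$ rooted trees on $\{1,\dots,n\}$, and each of them lies in
$2^{\binom n2-(n-1)}=2^{\binom{n-1}2}$ graphs. Hence $i_n=a_n\ne0$, and Theorem~\ref{tA} follows from
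Theorems~\ref{tm} and~\ref{tS}. \qed

\end{document}
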